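\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathfrak X}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Dom}{\operatorname{Dom}}

\title{Dimension-free singular integrals via optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an extrapolation theorem from $L^2$ to $L^p$, $1<p<2$, on complete weighted manifolds with non-negative Bakry--\'Emery curvature. It involves neither the dimension nor volume doubling. Any local operator that is controlled in $L^2$ by the power $L^{k/2}$ of a Schr\"odinger operator is controlled by it in $L^p$, with constant $C_pk^2(p-1)^{-k/2}$. The exponential rate is optimal, and the statement fails without the curvature assumption. The main step is an inequality with best constant for operators of finite propagation, which we derive from the displacement convexity of entropy and Wang's Harnack inequality.
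\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

There are two classical ways to bound a Riesz transform on $L^p$. The first is Calder\'on--Zygmund theory, in the form developed in \cite{DM,CD,BK,Sik}. It applies to very general operators once they are known to be bounded on $L^2$. It uses the doubling property, however, and its constants grow with the dimension. The second uses Littlewood--Paley functions, martingale transforms or Bellman functions. It gives constants free of the dimension, in Euclidean space \cite{St83,DR,BW}, in Gauss space \cite{Mey}, on compact Lie groups \cite{Arc} and under a lower Ricci bound \cite{Bak,CD13}. But it needs a special structure: an explicit kernel, or a representation such as that of Gundy and Varopoulos \cite{GV}. Ba\~nuelos, Baudoin, Chen and Sire \cite{BBCS} widened the reach of this representation by changing the vertical diffusion. They obtained dimension-free bounds for families of multipliers and of first and second order Riesz transforms, and they point out that the H\"ormander--Mikhlin theorem does not give such bounds.

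More recently, obstacle problems have led to a dimension-free weak type inequality for the Riesz vector \cite{OSS}, to the Coulhon--Duong conjecture on all complete manifolds \cite{CJLL} (see also \cite{Ouh}), and to the proof of Iwaniec's conjecture \cite{Ag}. These arguments rely on comparison principles, which the powers $(-\Delta)^{k/2}$ no longer satisfy when $k>2$.

The purpose of this paper is to obtain the generality of the first method together with the uniformity of the second. We treat three kinds of operators:
\begin{itemize}
\item Riesz transforms $DL^{-k/2}$ of any order $k$, where $D$ is an arbitrary local operator;
\item operators with finite propagation, composed with the heat semigroup;
\item non-commutative polynomials in the Riesz transforms of a Lie group of compact type.
\end{itemize}
In each case the only information used on the size of the operator is its norm on $L^2$.

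Let $M$ be a complete connected Riemannian manifold with a measure $d\mu=e^{-W}d\mathrm{vol}$, $W$ smooth, such that
\begin{equation}\label{curv}
\mathrm{Ric}+\nabla^2W\ge0 .
\end{equation}
Such a measure need not be doubling. Let $L=\nabla^*\nabla+V$ act on a Hermitian vector bundle $\E$ over $M$, where $\nabla$ is a metric connection and $V\ge0$ is a smooth potential. Let $\E'$ be a second Hermitian bundle. A linear map $D:\Dom(L^{k/2})\to L^2(\E')$ is called \emph{local} if $Du=0$ a.e.\ on every open set on which $u=0$ a.e. Differential operators with measurable coefficients are the main example. Throughout the paper, $C_p$ denotes a constant that depends on $p$ and on nothing else.

\begin{theorem}\label{main}
Assume \eqref{curv}. Let $k\ge1$ be a real number and let $D$ be a local operator such that
\begin{equation}\label{L2hyp}
\|Du\|_2\le\|L^{k/2}u\|_2,\qquad u\in\Dom(L^{k/2}).
\end{equation}
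Then, for every $1<p<2$ and $f\in L^2\cap L^p$,
\[
\|DL^{-k/2}f\|_p\le C_p\,k^2\,(p-1)^{-k/2}\,\|f\|_p .
\]
\end{theorem}

Here $DL^{-k/2}$ is the unique contraction $T$ on $L^2$ that vanishes on $\ker L$ and satisfies $TL^{k/2}=D$. No commutation between $D$ and $L$ is required, and no regularity of the coefficients of $D$.

Theorem \ref{main} is sharp in three respects.
\begin{itemize}
\item The factor $(p-1)^{-k/2}$ cannot be lowered, even in Euclidean spaces (Proposition \ref{sharp}).
\item Without \eqref{curv} the theorem is false for $k=4$, even on a weighted line whose curvature is bounded below (Proposition \ref{counter}). This contrasts with the first order Riesz transform, for which no curvature assumption is needed \cite{CJLL}.
\item It does not extend to any $p>2$. On $\R^3$ with $1\le k<3/2$, the operator $|x|^{-k}(-\Delta)^{-k/2}$ is bounded on $L^2$ and unbounded on $L^p$ for $p\ge3/k$.
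\end{itemize}
We do not determine the best constant for a fixed $k$, and we do not claim that the factor $k^2$ is needed.

The proof rests on the following inequality. We say that a bounded operator $T:L^2(\E)\to L^2(\E')$ has \emph{propagation $r$} if, for compactly supported $f$, the section $Tf$ vanishes at distance greater than $r$ from the support of $f$.

\begin{theorem}\label{single}
Assume \eqref{curv}. If $T$ has propagation $r$, then for every $t>0$, $1<p<2$ and $f\in L^2\cap L^p$,
\begin{equation}\label{singleineq}
\|Te^{-tL}f\|_p\le\exp\left(\frac{(2-p)^2}{16(p-1)}\,\frac{r^2}{t}\right)\|T\|_{2\to2}\,\|f\|_p .
\end{equation}
The constant is the best possible for every $r$, $t$ and $p$.
\end{theorem}

When $p<2$, an operator bounded on $L^2$ can increase the $L^p$ norm by spreading a function over a larger set. Doubling limits this spreading by a factor that is exponential in the dimension. We instead measure the spreading by entropy and the distance travelled by a transport cost. Displacement convexity and the dimension-free Harnack inequality then balance exactly, and this gives \eqref{singleineq}. Theorem \ref{multi} below is the version for all scales at once.

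On Lie groups of compact type we may pass to adjoints, and we obtain the full range of exponents. Let $G$ be a connected Lie group with a bi-invariant metric and let $\X_1,\dots,\X_n$ be an orthonormal frame of its Lie algebra. Put $R_i=\X_i(-\Delta)^{-1/2}$ and $p^*=\max\{p,\frac p{p-1}\}$.

\begin{theorem}\label{lie}
Let $k\ge1$ be an integer and let
\[
\Pi=\sum_{i_1,\dots,i_k}a_{i_1\cdots i_k}R_{i_1}\cdots R_{i_k},
\]
where the coefficients are linear maps between two finite-dimensional Hilbert spaces. Then, for every $1<p<\infty$,
\[
\|\Pi\|_{p\to p}\le C_p\,k^2\,(p^*-1)^{k/2}\,\|\Pi\|_{2\to2}.
\]
\end{theorem}

Several of our tools are borrowed. Finite propagation speed was used for spectral multipliers in \cite{CGT} and for Riesz transforms in \cite{Sik}. Splitting a reproducing formula along tents goes back to \cite{CoMS}, and the passage from $L^p$ to a weighted $L^2$ space is in the spirit of Maurey \cite{Mau}. Comparing entropies along a Wasserstein geodesic is the idea behind the HWI inequality \cite{OV}. The constant in \eqref{singleineq} equals $\exp(r^2\tan^2\phi_p/4t)$, where $\phi_p=\arcsin|1-2/p|$ is the optimal angle in the multiplier theorem of Carbonaro and Dragi\v cevi\'c \cite{CD17}. As far as we know, the use of optimal transport to construct the weight is new.

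\section{Preliminaries, finite propagation}

\subsection{Setting}

We assume \eqref{curv} unless we say otherwise. We write $\Delta$ for the weighted Laplacian of $(M,\mu)$ and $P_t=e^{t\Delta}$. The semigroup $P_t$ has a positive symmetric kernel, and $P_t1=1$; see \cite{Bak,BGL}. For $g\ge0$ we define $P_tg$ at every point by this kernel, and we set $\M g=\sup_{t>0}P_tg$. Stein's maximal theorem \cite{St70} states that
\begin{equation}\label{max}
\|\M g\|_q\le C_q\|g\|_q,\qquad 1<q<\infty .
\end{equation}

The operator $L$ is essentially self-adjoint on smooth compactly supported sections. Its semigroup is dominated by $P_t$ (see \cite{Gun}):
\begin{equation}\label{dom}
|e^{-tL}f|\le P_t|f| .
\end{equation}
The operator $\cos(\sigma\sqrt L)$ has propagation $|\sigma|$; see \cite{CGT,Sik}.

For $1<p<2$ we put
\[
\theta=1-\frac p2,\qquad s=\frac p{2-p},\qquad \gamma=\frac{\theta^2}{p-1}=\frac{(2-p)^2}{4(p-1)} .
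\]
Thus $0<\theta<1/2$ and $s>1$. We use the conventions $0/0=0$ and $a/0=\infty$ for $a>0$. Since $2/p=1+1/s$, H\"older's inequality gives, for every $0\le w\in L^s$,
\begin{equation}\label{holder}
\|g\|_p^2\le\|w\|_s\int_M\frac{|g|^2}{w}\,d\mu .
\end{equation}

\subsection{Harnack inequality and displacement convexity}

We recall two consequences of \eqref{curv}. The first is due to Wang \cite{Wang}; see also \cite{BGL}.

\begin{theorem}\label{wang}
For $g\ge0$, $q>1$, $t>0$ and $x,y\in M$,
\[
P_tg(y)\le\big(P_t(g^q)(x)\big)^{1/q}\exp\left(\frac{d(x,y)^2}{4(q-1)t}\right).
\]
\end{theorem}

For a probability measure $\rho=h\mu$ let $\Ent(\rho)=\int h\log h\,d\mu$. Let $W_2$ be the quadratic Wasserstein distance. The second fact is the convexity of entropy along Wasserstein geodesics; see \cite{CMS} and \cite[Chapter 17]{Vil}.

\begin{theorem}\label{displ}
Let $\rho_0,\rho_1$ be compactly supported probability measures with bounded densities, and let $0<\theta<1$. There are a compactly supported probability measure $\rho_\theta\ll\mu$ and a coupling $\pi$ of $\rho_0$ and $\rho_\theta$ such that
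\[
\int d(y,z)^2\,d\pi(y,z)=\theta^2W_2(\rho_0,\rho_1)^2,\qquad
\Ent(\rho_\theta)\le(1-\theta)\Ent(\rho_0)+\theta\Ent(\rho_1).
\]
\end{theorem}

\subsection{Littlewood--Paley inequalities}

For a family $G=(G_t)_{t>0}$ of sections we write
\[
S(G)=\left(\int_0^\infty|G_t|^2\,\frac{dt}t\right)^{1/2}.
\]
The next lemma is Stein's inequality \cite{St70}. We include the argument to show that the constant does not depend on the bundle.

\begin{lemma}\label{LP}
Let $1<p<2$, $f\in L^2\cap L^p$, $\delta>0$ and $G_t=\delta\sqrt{tL}\,e^{-\delta\sqrt{tL}}f$. Then $\|S(G)\|_p\le C_p\|f\|_p$.
\end{lemma}

\begin{proof}
Let $u_y=e^{-y\sqrt L}f$, so that $S(G)^2=2\int_0^\infty y|\partial_yu_y|^2dy$. By \eqref{dom}, $e^{-tL}$ is a contraction semigroup on $L^p$. By subordination, $y\mapsto u_y$ is smooth in $L^p$ for $y>0$, satisfies $\partial_y^2u_y=Lu_y$ there, and $|u_y|\le f^*:=\M|f|$. Contractivity gives
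\[
\int_M|u_y|^{p-2}\operatorname{Re}\langle u_y,\partial_y^2u_y\rangle\,d\mu\ge0 .
\]
For vectors with $|a|,|b|\le m$, Taylor's formula gives
\[
|a|^p\ge|b|^p+p|b|^{p-2}\operatorname{Re}\langle b,a-b\rangle+\tfrac{p(p-1)}2\,m^{p-2}|a-b|^2 .
\]
Take $a=u_{y\pm h}$, $b=u_y$ and $m=f^*$. Add the two inequalities, integrate over $M$, divide by $h^2$ and let $h\to0$, using Fatou's lemma. We find that $E(y)=\|u_y\|_p^p$ satisfies
\[
E''(y)\ge p(p-1)\int_M(f^*)^{p-2}|\partial_yu_y|^2\,d\mu
\]
in the sense of distributions. The function $E$ is therefore convex, and $0\le E\le\|f\|_p^p$. It follows that $\int_0^\infty yE''(dy)\le\|f\|_p^p$. Hence $\int(f^*)^{p-2}S(G)^2d\mu\le C_p\|f\|_p^p$. We conclude by \eqref{holder} with $w=(f^*)^{2-p}$ and by \eqref{max}.
\end{proof}

The second lemma will show that a weight drops by a fixed factor at few scales only.

\begin{lemma}\label{drop}
Let $s>1$, $c_s=1-(1+s)2^{-s}>0$ and $0\le v\in L^s$. For $a,b>0$,
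\[
c_s\big\|(P_av-2P_{a+2b}v)_+\big\|_s^s\le\|P_av\|_s^s-\|P_{a+b}v\|_s^s .
\]
\end{lemma}

\begin{proof}
Let $B(\alpha,\beta)=\alpha^s-\beta^s-s\beta^{s-1}(\alpha-\beta)\ge0$. This function decreases in $\beta$ on $[0,\alpha]$, and $B(\alpha,\alpha/2)=c_s\alpha^s$. So $B(\alpha,\beta)\ge c_s(\alpha-2\beta)_+^s$. Put $h=P_av$ and let $p_b$ be the kernel of $P_b$. Then
\begin{align*}
\|h\|_s^s-\|P_bh\|_s^s&=\iint B\big(h(y),P_bh(x)\big)\,p_b(x,y)\,d\mu(x)d\mu(y)\\
&\ge c_s\iint\big(h(y)-2P_bh(x)\big)_+^s\,p_b(x,y)\,d\mu(x)d\mu(y).
\end{align*}
Jensen's inequality in the variable $x$ finishes the proof.
\end{proof}

\subsection{Operators with finite propagation}

Let $Z$ be either $M$ with the measure $\mu$, or $M\times(0,\infty)$ with the measure $d\mu\,dt/t$. In the first case $B_z(r)$ is the open ball $B(z,r)$. In the second case, for $z=(y,t)$, it is the open ball $B(y,r\sqrt t)$. We say that a bounded linear operator $\A:L^2(Z;\E)\to L^2(M;\E')$ has \emph{propagation $r$} if, for every compactly supported $F$, the section $\A F$ vanishes a.e.\ outside
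\[
\bigcup_{z\in\operatorname{supp}F}\overline{B_z(r)} .
\]
For $Z=M$ this is the definition given in the introduction. For a Borel function $w:M\to[0,\infty]$ we set
\[
w_R(z)=\inf_{x\in B_z(R)}w(x).
\]
The function $w_R$ is upper semicontinuous on $Z$, hence measurable.

\begin{lemma}\label{local}
Let $\A$ be a contraction with propagation $r$, let $R>r$, and let $0\le w\in L^s(M)$. For every $F\in L^2(Z;\E)$,
\[
\|\A F\|_p^2\le\|w\|_s\int_Z\frac{|F|^2}{w_R}.
\]
\end{lemma}

\begin{proof}
Let $\lambda>0$. If $K$ is a compact subset of $\{w_R>\lambda\}$, then $\A(F1_K)$ vanishes a.e.\ on $\{w\le\lambda\}$. By inner regularity and the continuity of $\A$, so does $\A(F1_{\{w_R>\lambda\}})$. Therefore
\[
\int_{\{w\le\lambda\}}|\A F|^2\,d\mu\le\int_{\{w_R\le\lambda\}}|F|^2 .
\]
Integrating against $\lambda^{-2}d\lambda$ gives $\int_M|\A F|^2/w\le\int_Z|F|^2/w_R$. Now apply \eqref{holder}.
\end{proof}

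\section{Extrapolation theorems}

By Lemma \ref{local}, it suffices to find a good weight. The operator itself plays no further part in this section.

\subsection{Construction of the weight at one scale}

Here $Z=M$.

\begin{prop}\label{weight}
Let $t,R>0$ and $0\le g\in L^p$. Let $u$ be a bounded function with compact support, not a.e.\ zero, such that $0\le u\le P_tg$. Then there is a non-zero weight $0\le w\in L^s$ such that
\[
\|w\|_s\int_M\frac{u^2}{w_R}\,d\mu\le e^{\gamma R^2/2t}\,\|g\|_p^2 .
\]
\end{prop}

\begin{proof}
Let $K_0$ be the support of $u$, let $K_1$ be its closed $R$-neighborhood, and put $\kappa=\gamma/2t$. Both sets are compact. For $\varphi\in C(K_0)$ define
\[
\varphi^c(x)=\max_{y\in K_0}\big(\varphi(y)-\kappa\,d(x,y)^2\big),\qquad x\in K_1,
\]
and
\[
J(\varphi)=\log\int_{K_0}u^2e^{-\varphi}d\mu+\frac1s\log\int_{K_1}e^{s\varphi^c}d\mu .
\]
The weight $w=e^{\varphi^c}1_{K_1}$ satisfies $w_R\ge e^{\varphi-\kappa R^2}$ on $K_0$. It is therefore enough to find $\varphi$ with
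\begin{equation}\label{goal}
J(\varphi)\le2\log\|g\|_p .
\end{equation}

We first show that $J$ has a minimizer. It is continuous, and it is unchanged when a constant is added to $\varphi$. The function
\[
\tilde\varphi(y)=\min_{x\in K_1}\big(\varphi^c(x)+\kappa\,d(x,y)^2\big)
\]
satisfies $\tilde\varphi\ge\varphi$ and $\tilde\varphi^c=\varphi^c$, so $J(\tilde\varphi)\le J(\varphi)$. The functions $\tilde\varphi$ have a common Lipschitz constant. By the Arzel\`a--Ascoli theorem, $J$ attains its minimum at some $\varphi$.

Let $\rho_0$ and $\rho_1$ be the probability measures proportional to $u^2e^{-\varphi}\mu$ and to $e^{s\varphi^c}1_{K_1}\mu$. We claim that $\varphi$ is a Kantorovich potential for this pair. Let $\psi\in C(K_0)$ and $0<\varepsilon<1$. Since
\[
\big(\varphi+\varepsilon(\psi-\varphi)\big)^c\le\varphi^c+\varepsilon(\psi^c-\varphi^c),
\]
minimality gives
\[
0\le\log\int e^{-\varepsilon(\psi-\varphi)}d\rho_0+\frac1s\log\int e^{s\varepsilon(\psi^c-\varphi^c)}d\rho_1 .
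\]
Divide by $\varepsilon$ and let $\varepsilon\to0$. We obtain
\[
\int\psi\,d\rho_0-\int\psi^c\,d\rho_1\le\int\varphi\,d\rho_0-\int\varphi^c\,d\rho_1 .
\]
By Kantorovich duality, the supremum of the left side over $\psi$ is $\kappa W_2(\rho_0,\rho_1)^2$. So the right side equals $\kappa W_2(\rho_0,\rho_1)^2$. Computing the entropies of $\rho_0$ and $\rho_1$ from their densities, we get the identity
\begin{equation}\label{Jid}
J(\varphi)=2\int\log u\,d\rho_0-\Ent(\rho_0)-\frac1s\Ent(\rho_1)-\kappa W_2(\rho_0,\rho_1)^2 .
\end{equation}

Now take $\rho_\theta$ and $\pi$ from Theorem \ref{displ}, with $\theta=1-p/2$. Since $1=\frac2p(1-\theta)$ and $\frac1s=\frac2p\theta$,
\[
\Ent(\rho_0)+\frac1s\Ent(\rho_1)\ge\frac2p\Ent(\rho_\theta).
\]
Theorem \ref{wang} with $q=p$ gives
\[
2\log u(y)\le\frac2p\log P_t(g^p)(z)+\frac{d(y,z)^2}{2(p-1)t}.
\]
We integrate this against $\pi$. The last term contributes
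\[
\frac{\theta^2}{2(p-1)t}\,W_2(\rho_0,\rho_1)^2=\kappa W_2(\rho_0,\rho_1)^2,
\]
which cancels the last term of \eqref{Jid}. By Jensen's inequality,
\[
J(\varphi)\le\frac2p\left(\int\log P_t(g^p)\,d\rho_\theta-\Ent(\rho_\theta)\right)
\le\frac2p\log\int_MP_t(g^p)\,d\mu=2\log\|g\|_p .
\]
This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
We may assume that $\|T\|_{2\to2}=1$. Choose bounded, compactly supported truncations $F_n$ of $e^{-tL}f$ that converge to it in $L^2$. By \eqref{dom}, $|F_n|\le P_t|f|$. For $R>r$, Lemma \ref{local} and Proposition \ref{weight} give
\[
\|TF_n\|_p\le e^{\gamma R^2/4t}\|f\|_p .
\]
Let $n\to\infty$, using Fatou's lemma along a subsequence, and then let $R\to r$. This proves \eqref{singleineq}.

To see that the constant is attained, take $M=\R$, $d\mu=e^{-bx}dx$ and $L=-\partial_x^2+b\,\partial_x$. Condition \eqref{curv} holds. The operator $Tf(x)=e^{-br/2}f(x+r)$ is unitary on $L^2$ and has propagation $r$. It multiplies every $L^p$ norm by $e^{br(1/p-1/2)}$. After conjugation by $e^{bx/p}$, the operator $e^{-tL}$ becomes convolution on $L^p(dx)$ with a positive kernel of mass $e^{-tb^2(p-1)/p^2}$. Hence
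\[
\|Te^{-tL}\|_{p\to p}=\exp\left(\frac{br\theta}p-\frac{tb^2(p-1)}{p^2}\right).
\]
The maximum over $b$ is $e^{\gamma r^2/4t}$.
\end{proof}

\subsection{Boundedness in $L^p$ at all scales}

Now $Z=M\times(0,\infty)$. The next theorem has the same exponential factor as Theorem \ref{single}.

\begin{theorem}\label{multi}
Let $\A:L^2(Z;\E)\to L^2(M;\E')$ be a contraction with propagation $r$. For $1<p<2$ and $G\in L^2(Z;\E)$,
\[
\big\|\A\big((e^{-tL}G_t)_{t>0}\big)\big\|_p\le C_p(1+r)^2e^{\gamma r^2/4}\,\|S(G)\|_p .
\]
\end{theorem}

\begin{proof}
We normalize $\|S(G)\|_p=1$ and put $R=\sqrt{1+r^2}$. Let $F$ be a bounded, compactly supported function on $Z$ with $0\le F_t\le P_t|G_t|$. We shall construct a weight $w$ on $M$ such that
\begin{equation}\label{want}
\|w\|_s\le C_pR^3,\qquad\int_Z\frac{F^2}{w_R}\le C_p\,e^{\gamma R^2/2}.
\end{equation}
The theorem then follows from Lemma \ref{local} and \eqref{dom}, by truncation as in the previous proof.

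\emph{Step 1: splitting.} Let $v=S(G)^{2-p}$. Then $\|v\|_s=1$ and $\int_Z|G|^2/v=1$. Put
\[
\delta=R^{-2},\qquad\tau_j=(1+\delta)^j,\qquad I_j=(\tau_{j+1},\tau_{j+2}],\qquad j\in\mathbb Z .
\]
For $t\in I_j$ we have
\begin{equation}\label{times}
t-\tau_j>\delta\tau_j,\qquad t\le4\tau_j,\qquad R^2t\le(R^2+3)\tau_j .
\end{equation}
Define
\[
e_j=\big(P_{\delta\tau_j}v-2P_{(\delta+2R^2)\tau_j}v\big)_+ .
\]
The function $a\mapsto\|P_av\|_s^s$ is non-increasing and at most $1$. A given point belongs to at most
\[
1+\frac{\log(1+R^4)}{\log(1+\delta)}\le CR^3
\]
of the intervals $[\delta\tau_j,(\delta+R^2)\tau_j]$. So Lemma \ref{drop} and \eqref{max} give
\begin{equation}\label{sume}
\sum_j\|\M e_j\|_s^s\le C_pR^3 .
\end{equation}

For $t\in I_j$ let $h_t=P_{t-\tau_j}(|G_t|^2/v)$. Then $\int_Zh=1$. By the Cauchy--Schwarz inequality and the first inequality in \eqref{times},
\[
\big(P_{t-\tau_j}|G_t|\big)^2\le h_t\,P_{t-\tau_j}v\le h_t\big(2P_{t-\tau_j+2R^2\tau_j}v+\M e_j\big).
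\]
Consequently $F\le U'+U''$, where for $t\in I_j$
\begin{align*}
U'_t&=P_{\tau_j}\Big[\big(2h_t\,P_{t-\tau_j+2R^2\tau_j}v\big)^{1/2}\Big],\\
U''_t&=\min\Big\{F_t,\ P_{\tau_j}\big[(h_t\,\M e_j)^{1/2}\big]\Big\}.
\end{align*}

\emph{Step 2: the term $U'$.} Let $q=\sqrt s$ and $w'=(\M(v^q))^{1/q}$. By \eqref{max}, $\|w'\|_s\le C_p$. For $t\in I_j$ put $\sigma=t+2R^2\tau_j$. By the Cauchy--Schwarz inequality,
\[
(U'_t)^2\le2\,(P_{\tau_j}h_t)\,(P_\sigma v).
\]
If $d(x,y)<R\sqrt t$, then $d(x,y)^2\le2\sigma$ by \eqref{times}. Theorem \ref{wang} then gives $P_\sigma v(y)\le C_pw'(x)$. Thus $P_\sigma v(y)\le C_pw'_R(y,t)$, and
\begin{equation}\label{first}
\int_Z\frac{(U')^2}{w'_R}\le C_p\int_Zh=C_p .
\end{equation}

\emph{Step 3: the term $U''$.} Set
\[
u_j=\left(\int_{I_j}(U''_t)^2\frac{dt}t\right)^{1/2},\qquad H_j=\int_{I_j}h_t\frac{dt}t,\qquad g_j=(H_j\,\M e_j)^{1/2}.
\]
Each $u_j$ is bounded and compactly supported. Minkowski's inequality gives $u_j\le P_{\tau_j}g_j$, and H\"older's inequality gives
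\[
\|g_j\|_p^2\le\|H_j\|_1\|\M e_j\|_s .
\]
For each $j$ with $u_j\ne0$, apply Proposition \ref{weight} with time $\tau_j$ and radius $\sqrt{(R^2+3)\tau_j}$. Multiply the resulting weight $w^j$ by a constant so that $\|w^j\|_s=\|\M e_j\|_s$. For the other indices put $w^j=0$. By the last inequality in \eqref{times},
\[
\int_{M\times I_j}\frac{(U'')^2}{w^j_R}\le e^{\gamma(R^2+3)/2}\,\|H_j\|_1 .
\]
Let $w''=\sup_jw^j$. Then $\|w''\|_s^s\le C_pR^3$ by \eqref{sume}. Since $\sum_j\|H_j\|_1=1$,
\begin{equation}\label{second}
\int_Z\frac{(U'')^2}{w''_R}\le C_p\,e^{\gamma R^2/2}.
\end{equation}
By \eqref{first} and \eqref{second}, the weight $w=\max\{w',w''\}$ satisfies \eqref{want}.
\end{proof}

\section{Generalized Riesz transforms}

\subsection{Representation by Bessel functions}

To prove Theorem \ref{main} we write $DL^{-k/2}$ in the form covered by Theorem \ref{multi}. We use the normalized Bessel function
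\[
j_k(\xi)=\Gamma(k+1)\left(\frac2\xi\right)^kJ_k(\xi)=\sum_{n=0}^\infty\frac{(-\xi^2/4)^n}{n!\,(k+1)_n}.
\]
It has two classical properties \cite{Wat}. First, $j_k(\xi)$ is a constant multiple of
\[
\int_{-1}^1(1-\sigma^2)^{k-1/2}\cos(\sigma\xi)\,d\sigma,
\]
so $j_k(r\sqrt L)$ has propagation $r$. Second, $J_k$ is bounded and $\int_0^\infty J_k(\xi)^2\,d\xi/\xi=1/(2k)$.

Let $r>0$, and put
\[
x=\frac{r^2}4,\qquad a=\frac{k+1}2,\qquad m(\tau)=\tau^{k/2}j_k(r\sqrt\tau).
\]
Then
\begin{equation}\label{N}
N:=\left(\int_0^\infty m(\tau)^2\frac{d\tau}\tau\right)^{1/2}=k^{-1/2}\,\Gamma(k+1)\,x^{-k/2}.
\end{equation}

\begin{lemma}\label{normal}
Let $k\ge1$, $\delta=k^{-1/2}$ and
\[
c=\int_0^\infty m(\tau)\,e^{-\tau}\,\delta\sqrt\tau\,e^{-\delta\sqrt\tau}\,\frac{d\tau}\tau .
\]
There is an absolute constant $c_0>0$ such that
\[
c\ge c_0\,k^{-1/2}\,\frac{\Gamma(k+1)}{\Gamma(a)}\int_0^1\big(\sigma(1-\sigma)\big)^{a-1}e^{-x\sigma}d\sigma .
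\]
\end{lemma}

\begin{proof}
Note that $k+1=2a$. For $b>0$, termwise integration and Euler's beta integral give
\begin{align*}
\int_0^\infty\tau^{a-1}j_k(r\sqrt\tau)e^{-b\tau}d\tau
&=\frac{\Gamma(a)}{b^a}\sum_{n=0}^\infty\frac{(a)_n}{(2a)_n}\frac{(-x/b)^n}{n!}\\
&=\frac{\Gamma(k+1)}{\Gamma(a)\,b^a}\int_0^1\big(\sigma(1-\sigma)\big)^{a-1}e^{-x\sigma/b}d\sigma .
\end{align*}
In particular this integral is positive. By subordination,
\[
e^{-\delta\sqrt\tau}=\int_0^\infty e^{-y\tau/k}\,\eta(y)\,dy,\qquad\eta(y)=(4\pi)^{-1/2}y^{-3/2}e^{-1/4y}.
\]
So $c/\delta$ is the average of the above expression over $b=1+y/k$ with respect to $\eta(y)dy$. We keep only $y\le1$. For these values $b^a\le2$ and $e^{-x\sigma/b}\ge e^{-x\sigma}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T=DL^{-k/2}$. On $Z=M\times(0,\infty)$ define
\[
\A F=\frac1N\,T\int_0^\infty m(tL)F_t\,\frac{dt}t .
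\]
By the spectral theorem, \eqref{N} and \eqref{L2hyp}, $\A$ is a contraction. Suppose that $F$ has compact support. Then
\[
b=\int_0^\infty t^{k/2}j_k(r\sqrt{tL})F_t\,\frac{dt}t
\]
belongs to $\Dom(L^{k/2})$, and $\A F=N^{-1}Db$. The section $b$ vanishes outside the compact set $\bigcup_{z\in\operatorname{supp}F}\overline{B_z(r)}$. Since $D$ is local, so does $Db$. Thus $\A$ has propagation $r$.

Let $G_t=\delta\sqrt{tL}\,e^{-\delta\sqrt{tL}}f$ with $\delta=k^{-1/2}$. Since $T$ vanishes on $\ker L$, the spectral theorem gives
\[
\A\big((e^{-tL}G_t)_{t>0}\big)=\frac cN\,Tf .
\]
We combine Theorem \ref{multi}, Lemma \ref{LP}, Lemma \ref{normal} and \eqref{N}. For every $x>0$ we obtain
\begin{equation}\label{almost}
\|Tf\|_p\le C_p\,\frac{(1+x)\,e^{\gamma x}\,x^{-k/2}\,\Gamma(a)}{\int_0^1(\sigma(1-\sigma))^{a-1}e^{-x\sigma}d\sigma}\,\|f\|_p .
\end{equation}

We now choose
\[
x=\frac{a(p-1)}{\theta(1-\theta)} .
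\]
Since $\gamma+\theta=\theta(1-\theta)/(p-1)$, we have $(\gamma+\theta)x=a$. In the denominator of \eqref{almost}, restrict the integral to
\[
\theta\le\sigma\le\theta+\frac{1/2-\theta}a .
\]
On this interval $\sigma(1-\sigma)\ge\theta(1-\theta)$ and $x\sigma\le x\theta+C_p$. The denominator is therefore at least $(C_pa)^{-1}(\theta(1-\theta))^ae^{-x\theta}$. By Stirling's formula, $e^a\,\Gamma(a)\le Ca^{a-1/2}$. The constant in \eqref{almost} is then at most
\[
C_p\,a^2\,x^{1/2-a}\,a^{a-1/2}\big(\theta(1-\theta)\big)^{-a}
\le C_p\,a^2\left(\frac a{x\,\theta(1-\theta)}\right)^a=C_p\,a^2(p-1)^{-a}.
\]
As $a=(k+1)/2\le k$, the proof is complete.
\end{proof}

\subsection{Euclidean spaces and Lie groups of compact type}

\begin{proof}[Proof of Theorem \ref{lie}]
A bi-invariant metric is complete and has non-negative Ricci curvature. We take $L=-\Delta$ on a trivial bundle. Each $\X_i$ generates a group of isometries. So $R_i$, defined as zero on $\ker\Delta$, commutes with the spectral resolution of $\Delta$, and $R_i^*=-R_i$. It follows that on $\Dom(L^{k/2})$
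\[
\Pi L^{k/2}=\sum_{i_1,\dots,i_k}a_{i_1\cdots i_k}\X_{i_1}\cdots\X_{i_k},
\]
which is a local operator. For $p<2$ we apply Theorem \ref{main} to this operator divided by $\|\Pi\|_{2\to2}$. The adjoint $\Pi^*$ has the same form as $\Pi$, so the case $p>2$ follows by duality.
\end{proof}

The following example shows that the rate in Theorems \ref{main} and \ref{lie} is optimal.

\begin{prop}\label{sharp}
Let $k$ be an even integer and $1<p<2$. On $\R^n$, the operator $\nabla^k(-\Delta)^{-k/2}$ has norm $1$ on $L^2$, and
\[
\liminf_{n\to\infty}\big\|\nabla^k(-\Delta)^{-k/2}\big\|_{p\to p}\ge(p-1)^{-k/2}.
\]
\end{prop}

\begin{proof}
Tensors carry the Hilbert--Schmidt norm, so the first claim is Plancherel's theorem. For the second, let $\varrho=|x|$ and $\alpha=k-n/p$. Consider $u=\varrho^\alpha\chi(\Lambda^{-1}\log\varrho)$ with $0\ne\chi\in C_0^\infty(\R)$. We have $|\nabla^ku|\ge|\partial_\varrho^ku|$. As $\Lambda\to\infty$,
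\[
\frac{\|\partial_\varrho^ku\|_p}{\|\Delta^{k/2}u\|_p}\longrightarrow
\frac{\prod_{j=0}^{k-1}|\alpha-j|}{\prod_{j=0}^{k/2-1}|\alpha-2j|\,|\alpha-2j+n-2|}.
\]
As $n\to\infty$, the right side tends to $(p-1)^{-k/2}$.
\end{proof}

\begin{remark}
The exponent $\gamma$ in Theorem \ref{multi} is also optimal. If it could be replaced by some $\gamma'<\gamma$, then \eqref{almost} would improve by the factor $e^{-(\gamma-\gamma')x}$. Since $x$ is proportional to $k+1$, this would contradict Proposition \ref{sharp} for large $k$.
\end{remark}

\subsection{Vector bundles, measurable coefficients and subelliptic operators}

Theorem \ref{main} applies to magnetic Schr\"odinger operators, to the Ornstein--Uhlenbeck operator, and to the Hodge--de Rham Laplacian when the Weitzenb\"ock curvature is non-negative. For $p<2$ it bounds Riesz transforms on vector bundles without the commutation hypothesis made in \cite{BBCS}, and with no restriction on the order. It also gives a priori estimates for elliptic systems with measurable coefficients, under a condition of Cordes type.

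\begin{cor}
Let $k$ be an even integer and $0<\varepsilon<1$. There is $p_0<2$, depending only on $k$ and $\varepsilon$, with the following property. Assume \eqref{curv}, and let $\mathcal P:\Dom(L^{k/2})\to L^2(\E)$ be a local operator with
\[
\|\mathcal Pu-L^{k/2}u\|_2\le\varepsilon\|L^{k/2}u\|_2 .
\]
If $p_0\le p\le2$, $u\in\Dom(L^{k/2})$ and $L^{k/2}u\in L^p$, then
\[
\|L^{k/2}u\|_p\le\frac2{1-\varepsilon}\|\mathcal Pu\|_p .
\]
\end{cor}

\begin{proof}
The operator $\mathcal P-L^{k/2}$ is local. Hence $T=(\mathcal P-L^{k/2})L^{-k/2}$ has norm at most $\varepsilon$ on $L^2$ and at most $Ck^22^{k/2}$ on $L^{3/2}$. By interpolation, $\|T\|_{p\to p}\le(1+\varepsilon)/2$ for $p_0\le p\le2$. It remains to note that $\mathcal Pu=(I+T)L^{k/2}u$.
\end{proof}

Displacement convexity is needed only for the optimal rate. Without it we obtain the following statement in the subelliptic setting of \cite{BBCS}.

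\begin{prop}\label{sub}
Let $\Delta$ be a locally subelliptic diffusion operator, symmetric with respect to a smooth measure. Assume that it is non-explosive and that its intrinsic distance $d$ is complete. Let $L=-\Delta+V$, with $V\ge0$ smooth and bounded. Assume that for some $\beta>0$ and all $g\ge0$, $q>1$, $t>0$, $x,y\in M$,
\begin{equation}\label{harnack}
P_tg(y)\le\big(P_t(g^q)(x)\big)^{1/q}\exp\left(\frac{\beta\,d(x,y)^2}{4(q-1)t}\right).
\end{equation}
If $D$ is local and satisfies \eqref{L2hyp} for some $k\ge1$, then $DL^{-k/2}$ is bounded on $L^p$ for $1<p<2$. The bound depends only on $p$, $k$ and $\beta$.
\end{prop}

\begin{proof}
The inequalities \eqref{max} and \eqref{dom} and finite propagation \cite{Sik} hold in this setting, and so do Lemmas \ref{LP} and \ref{local}. Take $\A$ and $G$ as in the proof of Theorem \ref{main}, with $r=1$. Let $v=S(G)^{2-p}$, $q=\sqrt s$ and $w=(\M(v^q))^{1/q}$. The Cauchy--Schwarz inequality and \eqref{harnack} give, with $R=2$,
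\[
|e^{-tL}G_t|^2\le P_t\big(|G_t|^2/v\big)\,P_tv\le e^{\beta/(q-1)}P_t\big(|G_t|^2/v\big)\,w_R(\cdot,t).
\]
By Lemma \ref{local} and \eqref{max}, the $L^p$ norm of $\A((e^{-tL}G_t)_{t>0})$ is at most a constant depending on $p$ and $\beta$ times $\|S(G)\|_p$. We conclude by Lemmas \ref{LP} and \ref{normal}.
\end{proof}

Baudoin and Bonnefont \cite{BB} proved \eqref{harnack}, with $\beta=1+2\kappa/\rho_2$, for sub-Laplacians that satisfy the generalized curvature-dimension inequality $CD(0,\rho_2,\kappa,\infty)$.

\subsection{The role of the curvature}

We end by showing that \eqref{curv} cannot be dropped from Theorem \ref{main}. Let $M=\R$ and $d\mu=\omega(y)dy$, where $\omega$ is smooth and positive, $\omega=1$ on $(-\infty,0]$ and $\omega=e^{2y}$ on $[1,\infty)$. Then $\Delta u=(\omega u')'/\omega$. The curvature is bounded, and it vanishes outside $[0,1]$.

\begin{prop}\label{counter}
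For $0<\varepsilon<1/2$, put $L=\varepsilon^2-\Delta$, $\ell=\frac32\log(1/\varepsilon)$ and $Du=\varepsilon1_{[\ell,\ell+1]}u$. There are constants $c,C>0$, independent of $\varepsilon$, such that
\[
\|DL^{-2}\|_{2\to2}\le C,\qquad\|DL^{-2}\|_{p\to p}\ge c\,\varepsilon^{1-2/p}\quad(1<p<2).
\]
\end{prop}

\begin{proof}
For the upper bound, let $\|L^2u\|_2\le\varepsilon$ and put $h=-\Delta u$. Since $L\ge\varepsilon^2$, the spectral theorem gives
\[
\|h'\|_2\le1,\qquad\|h\|_2\le\varepsilon^{-1},\qquad\|u'\|_2\le\varepsilon^{-2}.
\]
On the negative half-line $u''=-h$. So $|u'(0)|^2\le2\|u'\|_2\|h\|_2\le2e^{2\ell}$. On the positive half-line $\omega$ is comparable to $e^{2y}$, and an integration by parts gives
\[
\int_0^\infty|h|^2d\mu\le C\|h'\|_2^2\le C .
\]
For $y\ge0$ it follows that
\[
|\omega(y)u'(y)|=\Big|u'(0)-\int_0^yh\,d\mu\Big|\le C(e^\ell+e^y).
\]
Since $u\in L^2$, integrating from $+\infty$ gives $|u|\le Ce^{-\ell}$ on $[\ell,\ell+1]$. Hence $\|Du\|_2\le C\varepsilon$.

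For the lower bound, let $f$ be the indicator function of $[-2/\varepsilon,-1/\varepsilon]$, and let $v=L^{-1}f\ge0$. Comparison with the Dirichlet problem on $(-3/\varepsilon,0)$ shows that $v\ge c\,\varepsilon^{-2}f$. Therefore
\[
L^{-2}f\ge c\,\varepsilon^{-2}v .
\]
On $(-1/\varepsilon,\infty)$ the flux $\Phi=-\omega v'$ satisfies $\Phi'=-\varepsilon^2\omega v\le0$. It is non-negative, since otherwise $v$ would eventually increase and could not belong to $L^2$. For $y\ge0$ we then have
\[
v(y)=\int_y^\infty\frac\Phi\omega\le C\,\frac{\Phi(y)}{\omega(y)}.
\]
Thus $\Phi'\ge-C\varepsilon^2\Phi$ on $[0,\infty)$, and so $\Phi\ge c\,\Phi(0)$ on $[0,\ell+2]$. Solving $v''=\varepsilon^2v$ on $[-1/\varepsilon,0]$ gives
\[
c\,\varepsilon^{-2}\le v(-1/\varepsilon)=v(0)\cosh1+\varepsilon^{-1}\Phi(0)\sinh1\le C\varepsilon^{-1}\Phi(0).
\]
Hence $\Phi(0)\ge c/\varepsilon$. On $[\ell,\ell+1]$ we obtain $v\ge c\,\varepsilon^{-1}e^{-2\ell}=c\,\varepsilon^2$, and therefore $L^{-2}f\ge c$. This gives $\|DL^{-2}f\|_p\ge c\,\varepsilon^{1-3/p}$, while $\|f\|_p=\varepsilon^{-1/p}$.
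\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} A. Agazzi, K. Astala, R. Ba\~nuelos et al., \emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311.

\bibitem{Arc} N. Arcozzi, \emph{Riesz transforms on compact Lie groups, spheres and Gauss space}, Ark. Mat. \textbf{36} (1998), 201--231.

\bibitem{Bak} D. Bakry, \emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BBCS} R. Ba\~nuelos, F. Baudoin, L. Chen and Y. Sire, \emph{Multiplier theorems via martingale transforms}, J. Funct. Anal. \textbf{281} (2021), 109188.

\bibitem{BW} R. Ba\~nuelos and G. Wang, \emph{Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms}, Duke Math. J. \textbf{80} (1995), 575--600.

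\bibitem{BB} F. Baudoin and M. Bonnefont, \emph{Log-Sobolev inequalities for subelliptic operators satisfying a generalized curvature dimension inequality}, J. Funct. Anal. \textbf{262} (2012), 2646--2676.

\bibitem{BK} S. Blunck and P. C. Kunstmann, \emph{Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus}, Rev. Mat. Iberoamericana \textbf{19} (2003), 919--942.

\bibitem{CD13} A. Carbonaro and O. Dragi\v cevi\'c, \emph{Bellman function and linear dimension-free estimates in a theorem of Bakry}, J. Funct. Anal. \textbf{265} (2013), 1085--1104.

\bibitem{CD17} A. Carbonaro and O. Dragi\v cevi\'c, \emph{Functional calculus for generators of symmetric contraction semigroups}, Duke Math. J. \textbf{166} (2017), 937--974.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

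\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem{CoMS} R. R. Coifman, Y. Meyer and E. M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. \textbf{62} (1985), 304--335.

\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager, \emph{Pr\'ekopa--Leindler type inequalities on Riemannian manifolds, Jacobi fields, and optimal transport}, Ann. Fac. Sci. Toulouse Math. \textbf{15} (2006), 613--635.

\bibitem{CD} T. Coulhon and X. T. Duong, \emph{Riesz transforms for $1\le p\le2$}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1151--1169.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Estimations ind\'ependantes de la dimension pour les transform\'ees de Riesz}, C. R. Acad. Sci. Paris S\'er. I \textbf{300} (1985), 193--196.

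\bibitem{DM} X. T. Duong and A. McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana \textbf{15} (1999), 233--265.

\bibitem{GV} R. F. Gundy and N. Th. Varopoulos, \emph{Les transformations de Riesz et les int\'egrales stochastiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{289} (1979), 13--16.

\bibitem{Gun} B. G\"uneysu, \emph{Covariant Schr\"odinger semigroups on Riemannian manifolds}, Birkh\"auser, 2017.

\bibitem{Mau} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque \textbf{11} (1974).

\bibitem{Mey} P.-A. Meyer, \emph{Transformations de Riesz pour les lois gaussiennes}, S\'eminaire de Probabilit\'es XVIII, Lecture Notes in Math. 1059, Springer, 1984, 179--193.

\bibitem{OV} F. Otto and C. Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. \textbf{173} (2000), 361--400.

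\bibitem{Ouh} E. M. Ouhabaz, \emph{Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators}, arXiv:2610.19469.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{Sik} A. Sikora, \emph{Riesz transform, Gaussian bounds and the method of wave equation}, Math. Z. \textbf{247} (2004), 643--662.

\bibitem{St70} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{St83} E. M. Stein, \emph{Some results in harmonic analysis in $\R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. \textbf{9} (1983), 71--73.

\bibitem{Vil} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem{Wang} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields \textbf{109} (1997), 417--424.

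\bibitem{Wat} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
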